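# A short proof of Campbell's theorem on flexible 2-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell showed that flexible 2-categories form a combinatorial cartesian model category, Quillen equivalent to Lack's model category of 2-categories, in which every object is cofibrant and the fibrant objects are the bicategories. We give a shorter and more elementary proof. It uses no existence theorem for induced model structures, no Gray tensor product, no construction of internal homs, and no coherence theorem beyond the Yoneda embedding.

## 1. Introduction

All 2-categories and bicategories are small, and *graph* means reflexive graph. Write $FX$ for the free category on a graph $X$, regarded as a 2-category with only identity 2-cells.

A 2-category $A$ is *flexible* if its underlying category is free on a graph $\Gamma A$. This graph is unique. Its edges, which we call the *edges of $A$*, are the identities and the atomic (indecomposable) 1-cells. The category **Flex** consists of the flexible 2-categories and the 2-functors that send edges to edges. The category **Bicat** consists of the bicategories and the normal pseudofunctors.

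**Theorem** (Campbell [C, Theorems 4.9, 4.10, 5.12, 7.12]).

1. **Flex** has a combinatorial model structure, left-induced from Lack's model structure on **2Cat**. The weak equivalences are the biequivalences. The cofibrations are the morphisms whose underlying functor is injective on objects and faithful. Every object is cofibrant.
2. The inclusion **Flex** → **2Cat** has a right adjoint $Q$, and this adjunction is a Quillen equivalence.
3. **Flex** is cartesian closed, and is a monoidal model category for its cartesian product.
4. $Q$ extends to an equivalence from **Bicat** to the full subcategory of fibrant objects of **Flex**.

### Previous work

The only proof I know is Campbell's. It has three substantial parts.

- The model structure comes from the Makkai–Rosický theorem on left-induced weak factorisation systems [MR] and an acyclicity check.
- Cartesian closedness goes through the Gray tensor product, cubical functors, two-variable morphisms and enhanced pseudonatural transformations. Campbell remarks that "there seems to be no alternative but to construct the cartesian internal homs of **Flex**, and prove their universal property, by hand".
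- Part 4 uses the coherence theorems for bicategories and for pseudofunctors to construct $Q$. It also uses two lemmas on generators for the fibrant objects.

Taylor [T] has since extended the product of **Flex** to a closed monoidal structure on **2Cat**. He also uses the Gray tensor product and enhanced transformations, and he quotes the model structure from [C].

### What is new

The statement is Campbell's. The contribution here is a simpler argument for each of these parts.

- **Factorisations (§3).** Pull back Lack's factorisation, then keep the largest subobject that is biequivalent to the domain.
- **Cartesian closedness (§4).** The strict product $A\times B$ is obtained from the product in **Flex** by a pushout that collapses the shuffles of paths. This lets us deduce the cartesian closedness of **Flex** from that of **2Cat**.
- **Bicategories (§5).** A single universal property gives the functoriality of $Q$, its full faithfulness and its essential image.

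No result of [C] or [T] is assumed. The preliminaries in §2 are essentially those of [C, L1], and are reproved. Campbell's supplementary results on fibrations with fibrant codomain and on the Gray monoidal structure are not part of the theorem and are not treated.

### Results used

We abbreviate "locally fully faithful" to *lff*. We use elementary facts about model categories and the following standard results.

- **2Cat** is cocomplete and cartesian closed, and its filtered colimits are computed on sets of cells.
- **2Cat** has a model structure in which the weak equivalences are the biequivalences and every object is fibrant. Its trivial fibrations are the 2-functors that are surjective on objects, full on 1-cells and lff [L1, L2].
- A cocomplete category with a strong generator of finitely presentable objects is locally finitely presentable. It is then complete, and each of its colimit-preserving endofunctors has a right adjoint [AR, Chapters 0–1].
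- Every bicategory admits an lff pseudofunctor to a 2-category, by the Yoneda embedding [JY, Chapter 8].

## 2. Preliminaries

Write $|C|$ for the graph of all objects and 1-cells of a bicategory $C$.

Let $C$ be a 2-category and $X\to|C|$ a graph map. Let $C[X]$ be the flexible 2-category with graph $X$ whose 2-cells between two parallel paths are the 2-cells of $C$ between their composites. Composing paths gives an lff 2-functor $\varepsilon\colon C[X]\to C$. For flexible $D$, the definition gives:

> $(*)$ A morphism $D\to C[X]$ in **Flex** is the same as a 2-functor $D\to C$ together with a lift of the graph map $\Gamma D\to|C|$ to $X$.

Hence the right adjoint to the inclusion, and the product in **Flex**, are
$$QC=C[\,|C|\,],\qquad A\boxtimes B=(A\times B)[\Gamma A\times\Gamma B].$$
The maps $QC\to C$ and $A\boxtimes B\to A\times B$ are bijective on objects, full and lff, so they are biequivalences.

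**Colimits.** The underlying-category functor **2Cat** → **Cat** preserves colimits, since it has a right adjoint, which puts one 2-cell between any two parallel arrows. The left adjoint $F$ also preserves colimits. So the colimit in **2Cat** of a diagram $(A_i)$ in **Flex** is flexible, with graph $\operatorname{colim}\Gamma A_i$. Each of its edges comes from some $A_i$, so it is also the colimit in **Flex**.

**Local presentability.** For $n\ge1$, let $S_n$ be the free category on two parallel paths of length $n$. Let $D_n$ be obtained by freely adjoining a 2-cell between them. A morphism $D_n\to A$ consists of two parallel strings of $n$ edges, possibly identities, and a 2-cell between their composites.

Thus the functors represented by the point, the arrow and the $D_n$ are jointly faithful and jointly reflect isomorphisms. They preserve filtered colimits, being finite limits of the functors of objects, edges, 1-cells and 2-cells. So **Flex** is locally finitely presentable.

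**Lemma 1.** *A Lack cofibration $j\colon A\to C$ with flexible domain is injective on objects and on 1-cells. Conversely, a morphism of **Flex** that is injective on graphs is a Lack cofibration.*

*Proof.* Let $T$ have the objects of $A$ and one more. Let its 1-cells between any two objects be all words in the atomic 1-cells of $A$, composed by concatenation. Give it exactly one 2-cell between any two parallel 1-cells. Then $T\to1$ is a trivial fibration, so the evident 2-functor $A\to T$ factors through $j$. This 2-functor is injective on objects and 1-cells, and hence so is $j$.

For the converse, solve a lifting problem against a trivial fibration by lifting first the new vertices and then the new edges. The 2-cells then lift uniquely. ∎

## 3. The model structure

Call a morphism of **Flex** a *cofibration* or *weak equivalence* if it is one in **2Cat**. By Lemma 1 these are the classes in the theorem, and every object is cofibrant. Call a morphism a *fibration* if it has the right lifting property against the trivial cofibrations of **Flex**.

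**Proposition 2.** *Every morphism $f\colon A\to B$ of **Flex** factors as*

*(a) a cofibration followed by a biequivalence that has the right lifting property against all cofibrations;*

*(b) a trivial cofibration followed by a fibration.*

*Proof.* Take a factorisation $A\xrightarrow{j}C\xrightarrow{p}B$ in **2Cat** with $j$ a cofibration. Let $X\subseteq|C|$ consist of all objects and of those 1-cells that $p$ sends to edges.

By $(*)$, a morphism $D\to C[X]$ is just a 2-functor $D\to C$ whose composite with $p$ lies in **Flex**. This has two consequences. First, $f$ factors in **Flex** as
$$A\longrightarrow C[X]\xrightarrow{\;p\varepsilon\;}B.$$
Second, $p\varepsilon$ has the right lifting property in **Flex** against every morphism against which $p$ has it in **2Cat**. By Lemma 1 the map $A\to C[X]$ is a cofibration, and we regard $\Gamma A$ as a subgraph of $X$.

(a) Choose $p$ to be a trivial fibration. Then $p\varepsilon$ has the required lifting property, and is surjective on objects and lff. It is also full: write a 1-cell of $B$ as a nonempty string of edges, and lift the intermediate objects and then the edges.

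(b) Choose $j$ to be a trivial cofibration and $p$ a fibration. For every graph $Z$ with $\Gamma A\subseteq Z\subseteq X$, the map $A\to C[Z]$ is an equivalence on hom-categories, because $j$ is one and $C[Z]\to C$ is lff.

Call $Z$ *good* if each of its vertices is equivalent, within $C[Z]$, to an object of $A$. The graph $\Gamma A$ is good, and a union of good graphs is good. So there is a largest good graph $Z$. The map $A\to C[Z]$ is then a trivial cofibration.

It remains to show that $C[Z]\to B$ is a fibration. A lifting problem against a trivial cofibration $D\to D'$ has a solution $l\colon D'\to C[X]$. Every object of $D'$ is equivalent to an object of $D$, and $l$ maps $D$ into $C[Z]$. Hence $Z\cup l(\Gamma D')$ is good. By maximality, $l$ lands in $C[Z]$. ∎

The retract and two-out-of-three axioms are clear, and one lifting axiom holds by definition. For the other, factor a trivial fibration as in (a). The first factor is a trivial cofibration, so the given map is a retract of the second factor. This establishes the model structure.

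**The Quillen equivalence.** The inclusion into **2Cat** is left Quillen by definition. In particular every $QC$ is fibrant. Since $QC\to C$ is a biequivalence, a morphism $A\to QC$ is a weak equivalence exactly when its adjunct $A\to C$ is one. This proves part 2.

**Cofibrant generation.** Consider the cofibrations
$$\emptyset\to\{\bullet\},\qquad \{\bullet\ \ \bullet\}\to\{\bullet\to\bullet\},\qquad S_n\to D_n,\qquad D_n\sqcup_{S_n}D_n\to D_n .$$
A morphism with the right lifting property against these lifts objects, lifts edges with prescribed endpoints, and is lff. It therefore lifts against every cofibration, as in Lemma 1. So these maps generate the cofibrations.

The trivial cofibrations are generated by those between countable objects, by the usual Bousfield–Smith cardinality argument, which we spell out. Let $A\subseteq B$ be a trivial cofibration and $e$ an edge of $B$. Make the following choices.

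- For each object of $B$, choose an equivalence to an object of $A$, with a pseudo-inverse and the two invertible 2-cells.
- For each 1-cell of $B$ between objects of $A$, choose an isomorphism to a 1-cell of $A$.

Close $\{e\}$ under these choices, the 2-category operations, inverses of invertible 2-cells, and atomic factors. The result is a countable flexible $E\subseteq B$ for which $A\cap E\to E$ is a trivial cofibration.

The pushout $A'=A\sqcup_{A\cap E}E$ has graph $\Gamma A\cup\Gamma E$. So $A'\to B$ is a cofibration whose image contains $e$, and it is trivial by two-out-of-three. Repeat transfinitely until $\Gamma B$ is exhausted. A biequivalence that is bijective on graphs is an isomorphism, so $A\to B$ is a transfinite composite of pushouts of countable trivial cofibrations. This completes part 1.

## 4. Cartesian closedness

We show that $A\boxtimes-$ preserves colimits. We begin with the case where neither factor has nontrivial 2-cells.

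The 1-cells of $FX\boxtimes FY$ are the paths in $X\times Y$. There is exactly one 2-cell between two paths with the same image in $FX\times FY$, and there are no other 2-cells.

**Lemma 3.** *For each graph $X$, the functor $Y\mapsto FX\boxtimes FY$ from graphs to **2Cat** preserves colimits.*

*Proof.* Let $P$ be obtained from $F(X\times Y)$ by freely adjoining invertible 2-cells
$$(1,f)(e,1)\Longrightarrow(e,f)\Longrightarrow(e,1)(1,f)$$
for all non-identity edges $e$ of $X$ and $f$ of $Y$. We claim that the evident map $P\to FX\boxtimes FY$ is an isomorphism. The argument is the simplest case of Newman–Squier rewriting (see [GM]). The claim is analogous to a known description of the Gray tensor product [BG].

Call a whiskered generator a *move*. A path admits no move exactly when it has the form
$$(e_m,1)\cdots(e_1,1)(1,f_n)\cdots(1,f_1).$$
For each path $w$ there is exactly one such path $\hat w$ with the same image in $FX\times FY$. Draw $w$ as a lattice path with horizontal, vertical and diagonal steps. Each move reduces the area between $w$ and $\hat w$ by $1/2$, so every maximal sequence of moves from $w$ ends at $\hat w$.

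Two distinct moves from $w$ act on disjoint subwords, so by the interchange law they complete to a commutative square of moves. By induction on area, all sequences of moves from $w$ to $\hat w$ therefore have the same composite $\nu_w$. Consequently every move $w\Rightarrow w'$ equals $\nu_{w'}^{-1}\nu_w$. The same then holds for every 2-cell $w\Rightarrow w'$ of $P$, since it is a composite of moves and their inverses. This proves the claim.

So, naturally in $Y$, a 2-functor $FX\boxtimes FY\to C$ amounts to a graph map $h\colon X\times Y\to|C|$ together with invertible 2-cells
$$h(1,f)\,h(e,1)\Longrightarrow h(e,f)\Longrightarrow h(e,1)\,h(1,f)$$
for all edges $e$ and $f$, which are identities when $e$ or $f$ is an identity.

These data are given separately for each vertex and edge of $Y$, subject only to compatibility with sources, targets and identities. They therefore form a graph map from $Y$ to a fixed graph, whose vertices and edges are the data for a single vertex and a single edge. Hence $Y\mapsto\mathbf{2Cat}(FX\boxtimes FY,C)$ is representable for every $C$, and the lemma follows. ∎

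The next lemma turns the property of being lff into a colimit condition.

**Lemma 4.** *Let $K$ be a 2-category in which all 2-cells are invertible and parallel 2-cells are equal. Let $\bar K$ be the category obtained by identifying isomorphic 1-cells. Suppose that the horizontal maps in a commutative square*
$$\begin{array}{ccc}K&\longrightarrow&L\\ \downarrow&&\downarrow\\ \bar K&\longrightarrow&M\end{array}$$
*in **2Cat** are isomorphisms on underlying categories. Then the square is a pushout if and only if $L\to M$ is lff.*

*Proof.* Call a 2-cell of $L$ *canonical* if it comes from $K$. Identify each 2-cell $\alpha$ of $L$ with all vertical composites $\kappa'\alpha\kappa$ in which $\kappa$ and $\kappa'$ are canonical. If $v$ and $w$ represent parallel arrows $\bar v$ and $\bar w$ of $\bar K$, then each class $\bar v\Rightarrow\bar w$ has exactly one member $v\Rightarrow w$.

Classes can therefore be composed vertically, by choosing matching representatives. They can be composed horizontally by the interchange law. They form a 2-category $N$ with underlying category $\bar K$, and $L\to N$ is lff and surjective on 1-cells.

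A 2-functor out of $L$ factors through $N$, necessarily uniquely, exactly when it sends canonical 2-cells to identities. So $N$ is the pushout. The comparison $N\to M$ is an isomorphism on underlying categories. It is therefore invertible exactly when it is lff, which holds exactly when $L\to M$ is lff. ∎

*Proof of part 3.* Let $B=\operatorname{colim}B_i$ in **Flex**. Put $X=\Gamma A$, $Y_i=\Gamma B_i$ and $Y=\Gamma B=\operatorname{colim}Y_i$. By Lemma 4, the square on the left is a pushout in **2Cat** for each $i$.
$$\begin{array}{ccc}FX\boxtimes FY_i&\to&A\boxtimes B_i\\ \downarrow&&\downarrow\\ FX\times FY_i&\to&A\times B_i\end{array}
\qquad\qquad
\begin{array}{ccc}FX\boxtimes FY&\to&\operatorname{colim}(A\boxtimes B_i)\\ \downarrow&&\downarrow\\ FX\times FY&\to&A\times B\end{array}$$
By Lemma 3 and the cartesian closedness of **2Cat**, the colimit of these squares is the square on the right. It is again a pushout, and its horizontal maps are again isomorphisms on underlying categories. By Lemma 4, its right-hand map is lff.

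The comparison $\operatorname{colim}(A\boxtimes B_i)\to A\boxtimes B$ is thus lff and an isomorphism on underlying categories, so it is invertible. Hence $A\boxtimes-$ preserves colimits and has a right adjoint.

Now let $u\colon A\to A'$ and $v\colon B\to B'$ be cofibrations. On graphs, their pushout-product is the inclusion
$$(\Gamma A'\times\Gamma B)\cup(\Gamma A\times\Gamma B')\subseteq\Gamma A'\times\Gamma B',$$
so it is a cofibration. Suppose that $v$ is trivial. Then $A\boxtimes v$ and $A'\boxtimes v$ are trivial cofibrations, by the natural biequivalence from $\boxtimes$ to $\times$. The pushout of $A\boxtimes v$ is also a trivial cofibration, so the pushout-product is trivial by two-out-of-three. Finally, the unit is cofibrant. ∎

## 5. Bicategories are the fibrant objects

Let $H$ and $H'$ be pseudofunctors that agree on objects. An invertible *icon* $H\Rightarrow H'$ is a natural family of invertible 2-cells $Hw\Rightarrow H'w$ compatible with the composition and unit constraints [L3]. We use two formal operations.

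- **Conjugation.** Given $H$, any family of invertible 2-cells $Hw\Rightarrow H'w$ is an icon for a unique pseudofunctor structure on $H'$.
- **Lifting.** Let $q\colon A\to C$ and $h\colon B\to C$ be normal pseudofunctors with $q$ lff. Any graph map $|B|\to|A|$ over $|C|$ extends uniquely to a normal pseudofunctor $k$ with $qk=h$. Indeed, this equation determines the 2-cells and constraints of $k$, and the axioms can be checked after applying $q$.

For normal pseudofunctors out of a flexible 2-category, write $H\sim H'$ if there is an invertible icon between them whose components at edges are identities. The next lemma is a precise form of the familiar fact that such pseudofunctors can be strictified (cf. [L1, §4]).

**Lemma 5.** *Let $H\colon A\to C$ be a normal pseudofunctor from a flexible 2-category to a 2-category. There is exactly one 2-functor $G$ with $G\sim H$.*

*Proof.* Let $\varphi_{v,w}\colon Hv\circ Hw\Rightarrow H(vw)$ be the constraints of $H$. Consider a family of invertible 2-cells $\theta_w\colon Gw\Rightarrow Hw$ that are identities on edges. The conjugate $G$ is strict exactly when
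$$\theta_{vw}=\varphi_{v,w}\cdot(\theta_v\circ\theta_w)\quad\text{for all composable } v,w.$$
For $w$ with atomic decomposition $e_n\cdots e_1$, this forces $\theta_w$ to be the iterated constraint $He_n\cdots He_1\Rightarrow Hw$. The iterated constraints do satisfy the equation, by the associativity and unit axioms for $H$. ∎

Define a *frame* of a flexible 2-category $A$ to be a normal pseudofunctor $i\colon B\to A$ from a bicategory that is an equivalence on hom-categories and identifies $|B|$ with $\Gamma A$.

**Lemma 6.** *A frame $i\colon B\to A$ has a retraction in **Bicat**. For every 2-category $C$, composition with $i$ is a bijection $\mathbf{2Cat}(A,C)\to\mathbf{Bicat}(B,C)$.*

*Proof.* For each 1-cell $w$ of $A$, choose an isomorphism from $w$ to an edge, taking the identity when $w$ is an edge. Conjugating $1_A$ and lifting along $i$ gives a normal pseudofunctor $r\colon A\to B$ with $ir\sim1_A$.

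Since $i$ takes values in edges, $H\sim H'$ implies $Hi=H'i$. In particular $iri=i$, so $ri=1_B$ by uniqueness of lifts.

Let $G\colon A\to C$ be a 2-functor and $h\colon B\to C$ a normal pseudofunctor. If $Gi=h$, then $G\sim Gir=hr$. If $G\sim hr$, then $Gi=hri=h$. By Lemma 5, each $h$ has exactly one such $G$. ∎

*Proof of part 4.* There are four steps.

**Every bicategory $B$ is the domain of a frame.** Choose an lff pseudofunctor $y\colon B\to C$ to a 2-category, and make it normal by conjugating at the identity 1-cells. Put $QB=C[\,|B|\,]$. When $B$ is a 2-category we take $y=1_B$, so this agrees with §2.

Lift $y$ along $\varepsilon$ to a normal pseudofunctor $i_B\colon B\to QB$ that identifies $|B|$ with $\Gamma QB$. It is lff because $y$ and $\varepsilon$ are. Its constraints show that every path is isomorphic to an edge. So $i_B$ is a frame.

**$Q$ is a fully faithful functor.** Let $i\colon B\to A$ and $i'\colon B'\to A'$ be frames. A 2-functor $G\colon A\to A'$ preserves edges exactly when $Gi$ lifts along $i'$, and the lift is unique. By Lemma 6, the equation $Gi=i'g$ therefore defines a bijection
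$$\mathbf{Flex}(A,A')\cong\mathbf{Bicat}(B,B').$$
The form of the equation shows that these bijections respect identities and composition.

So $Q\colon\mathbf{Bicat}\to\mathbf{Flex}$ is a fully faithful functor, and its essential image consists of the objects that admit a frame. On a 2-functor $g\colon B\to B'$ between 2-categories it agrees with the functor $Q$ of §2. Indeed, for that functor, $Qg\circ i_B$ and $i_{B'}\circ g$ are lifts of $g$ along $\varepsilon$ with the same graph map.

**Every $QB$ is fibrant.** By Lemma 6, $B$ is a retract in **Bicat** of a 2-category $A$. Hence $QB$ is a retract of $QA$, which is fibrant by §3.

**Every fibrant $A$ has a frame.** Here we use Campbell's bicategory of edges. The unit $\eta\colon A\to QA$ is a section of $\varepsilon$, hence a trivial cofibration. So it has a retraction $R$ in **Flex**. For each 1-cell $w$ of $A$, the path $\eta w$ is isomorphic to the edge of $QA$ named by $w$. Applying $R$ gives an isomorphism $\theta_w$ from $w$ to an edge $\rho w$.

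Let $B$ consist of the objects of $A$, its edges, and all 2-cells between edges. Define $g*f=\rho(gf)$, and define horizontal composition of 2-cells by conjugating that of $A$ with $\theta$. Iterating $\theta$ identifies each bracketed $*$-composite with the corresponding composite in $A$, naturally in each factor.

Take the associators and unitors to be the 2-cells that correspond to identities under these identifications. Every arrow in the pentagon and triangle diagrams then corresponds to an identity, so both diagrams commute. By construction the inclusion $B\to A$, with constraints $\theta_{gf}$, is a frame. ∎

This completes the proof of the theorem. The argument also recovers Campbell's criterion that $A$ is fibrant exactly when every 1-cell is isomorphic to an edge. By Lemma 6, $Q$ is left adjoint to the inclusion **2Cat** → **Bicat**, so it is isomorphic to his path 2-category functor.

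## References

[AR] J. Adámek and J. Rosický, *Locally Presentable and Accessible Categories*, Cambridge University Press, 1994.

[BG] J. Bourke and N. Gurski, The Gray tensor product via factorisation, *Appl. Categ. Structures* 25 (2017), 603–624.

[C] A. Campbell, A convenient model category for bicategories, arXiv:2606.03200 (2026).

[GM] Y. Guiraud and P. Malbos, Polygraphs of finite derivation type, arXiv:1402.2587.

[JY] N. Johnson and D. Yau, *2-Dimensional Categories*, Oxford University Press, 2021.

[L1] S. Lack, A Quillen model structure for 2-categories, *K-Theory* 26 (2002), 171–205.

[L2] S. Lack, A Quillen model structure for bicategories, *K-Theory* 33 (2004), 185–197.

[L3] S. Lack, Icons, *Appl. Categ. Structures* 18 (2010), 289–307.

[MR] M. Makkai and J. Rosický, Cellular categories, *J. Pure Appl. Algebra* 218 (2014), 1652–1664.

[T] J. Taylor, Tensor products, internal homs, and model structures in two dimensional category theory, arXiv:2608.02277 (2026).
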